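\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rmin}{r_{\min}}
\newcommand{\rmax}{r_{\max}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\begin{frontmatter}
\title{The ranks of extreme bipartite states with prescribed marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The states on $\bbC^m\otimes\bbC^n$ with two prescribed marginals form a convex set whose extreme points have rank at most $(m^2+n^2-1)^{1/2}$.
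Rudolph asked whether this bound of Parthasarathy is attained, and the answer has been known only for special dimensions and marginals.
We show that its integer part is attained for all dimensions and all invertible marginals, apart from the known exception of two maximally mixed qubits.
In fact, every rank from the least feasible one up to this bound is the rank of an extreme point, except for rank two in the case of two maximally mixed qubits or qutrits.
This determines the Choi ranks of the extreme unital quantum channels in every dimension.
We then adapt the chopping method behind the generalized Schur-Horn theorem for frame completions to locate the least feasible rank, within an additive error of two, by a short recursion.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Birkhoff's theorem identifies the extreme doubly stochastic matrices as the permutation matrices.
More generally, an extreme point of the set of nonnegative $m\times n$ matrices with given row and column sums has at most $m+n-1$ nonzero entries.
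This paper concerns the noncommutative version of that count.
A \textit{state} is a positive semidefinite matrix of trace one, and the \textit{marginals} of a state on $\bbC^m\otimes\bbC^n$ are its two partial traces.
Given states $A$ on $\bbC^m$ and $B$ on $\bbC^n$, let $\calS(A,B)$ be the compact convex set of states with these marginals.
We ask which integers are the ranks of its extreme points.
By restricting to the ranges of $A$ and $B$, changing bases and exchanging the factors if needed, we assume throughout that $m\leq n$ and that $A=\diag(\alpha_i)$ and $B=\diag(\beta_j)$ are invertible.

The question is conveniently phrased in terms of matrix-valued frames.
Identify a vector $v_i\in\bbC^m\otimes\bbC^n$ with its $m\times n$ matrix of coefficients $K_i$.
The partial traces of $v_iv_j^*$ are then $K_iK_j^*$ and $K_i^T\overline{K_j}$.
For any two $r$-tuples $K$ and $L$ of $m\times n$ matrices, we therefore consider the linear map
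\begin{equation}
\label{eq.Phi}
\Phi_{K,L}(M):=\Biggl(\sum_{i,j}M(i,j)K_iL_j^T,\ \sum_{i,j}M(i,j)K_i^TL_j\Biggr),\qquad M\in\bbC^{r\times r},
\end{equation}
and we write $\mu(K):=\Phi_{K,\overline K}(I)$.

\begin{definition}
An \textit{$(A,B)$-frame of length $r$} is an $r$-tuple $K$ with $\mu(K)=(A,B)$, that is, with $\sum_iK_iK_i^*=A$ and $\sum_iK_i^*K_i=B$.
We let $\rmin$ be the least length of an $(A,B)$-frame, and let $\rmax:=\lfloor(m^2+n^2-1)^{1/2}\rfloor$.
\end{definition}

The members of $\calS(A,B)$ are the operators $\rho=\sum_iv_iv_i^*$ that come from $(A,B)$-frames, so $\rmin$ is their least rank.
Suppose the $v_i$ are linearly independent.
A Hermitian $H$ satisfies $\rho\pm\varepsilon H\geq0$ for small $\varepsilon>0$ exactly when $H=\sum_{i,j}M(i,j)v_iv_j^*$ for a Hermitian $M$.
The kernel of $\Phi_{K,\overline K}$ is closed under adjoints, and it is nonzero whenever the $v_i$ are dependent.
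This gives the criterion of Landau and Streater~\cite{LandauS93}, see also~\cite{Rudolph04}:
\begin{equation}
\label{eq.criterion}
\text{$\calS(A,B)$ has an extreme point of rank $r$}
\iff
\text{$\Phi_{K,\overline K}$ is injective for some $(A,B)$-frame $K$ of length $r$.}
\end{equation}
The two components of~\eqref{eq.Phi} have the same trace, so injectivity forces $r^2\leq m^2+n^2-1$.
This is Parthasarathy's bound $r\leq\rmax$~\cite{Parthasarathy05}.

Rudolph~\cite{Rudolph04} asked whether the bound is attained.
When $A=B=\frac12I$ it is not~\cite{LandauS93,Parthasarathy05}.
Ohno~\cite{Ohno10} showed that it is when $A=B=\frac1nI$ and $n$ is $3$ or $4$.
Devendra, Dey and Dey~\cite{DevendraDD24} reached further dimensions with explicit examples and their tensor products.
Recently, Bala and Rana~\cite{BalaR26} attained the bound in dimensions for which $\rmax=n$.
Each of these constructions is tied to particular marginals.
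The broader problem of finding all ranks of extreme points of $\calS(A,B)$, for arbitrary $A$ and $B$, was posed by Li, Poon and Wang in Section~5 of~\cite{LiPW14}, where the version with one prescribed marginal is solved.
We answer both questions.

\begin{theorem}
\label{thm.ranks}
Let $A$ and $B$ be invertible states on $\bbC^m$ and $\bbC^n$.
Then $\calS(A,B)$ has an extreme point of rank $r$ if and only if
\[
\rmin\leq r\leq\bigl\lfloor\sqrt{m^2+n^2-1}\bigr\rfloor,
\]
except that $r=2$ does not occur when $m=n\in\{2,3\}$ and $A=B=\frac1nI$.
\end{theorem}

Since extreme points exist, $\rmin\leq\rmax$.
Parthasarathy's bound is thus attained for every pair of invertible marginals other than $A=B=\frac12I$.
When $A=B=\frac1nI$, the set $\calS(A,B)$ is affinely isomorphic to the set of unital, trace-preserving, completely positive maps $X\mapsto n\sum_iK_iXK_i^*$, which are the quantum analogues of doubly stochastic matrices.
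Here $\rmin=1$.
The Choi ranks of the extreme such maps therefore form the set $\{1\}$ for $n=2$, the set $\{1,3,4\}$ for $n=3$, and the set $\{1,2,\dotsc,\lfloor\sqrt{2n^2-1}\rfloor\}$ for every $n\geq4$.

We prove Theorem~\ref{thm.ranks} in Section~2.
Section~3 treats the endpoint $\rmin$, which depends on the spectra of $A$ and $B$.
Li and Poon~\cite{LiP17} determine it exactly, by testing for successive $r$ whether a large system of Horn-type inequalities has a solution.
We show that a single recursion is almost enough.

Our method comes from the generalized Schur-Horn theorem of Fickus, Marks and Poteet~\cite{FickusMP14}, which builds on~\cite{FickusMPS13}.
That theorem describes the spectra of frame completions by majorization inequalities with shifted indices.
Its proof removes the shortest remaining vector by \textit{chopping} the current spectrum at a position dictated by the trace.
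The inequalities on one side of the chop are inherited from themselves, and those on the other side from their neighbors.
We chop two spectra against each other in this way.
The shifted inequalities that survive turn out to be indexed by lattice paths.

\begin{theorem}
\label{thm.least}
Arrange $\{\alpha_i\}_{i=1}^m$ and $\{\beta_j\}_{j=1}^n$ in nonincreasing order and extend them by zeros.
For each positive integer $s$, let $\Gamma_s(0,0):=0$ and
\[
\Gamma_s(k,l):=\max\bigl\{\Gamma_s(k-1,l)+\alpha_{k+sl},\ \Gamma_s(k,l-1)+\beta_{l+sk}\bigr\},
\]
omitting any term with a negative argument.
Let $\Delta$ be the least $s$ for which $\Gamma_s(m,n)\leq1$.
Then
\[
\Delta\leq\rmin\leq\Delta+2.
\]
\end{theorem}

Together, the two theorems say that every $r$ with $\Delta+2\leq r\leq\rmax$ is the rank of an extreme point, and that no $r<\Delta$ is.
The equality $\rmin=\Delta$ can fail, as we show at the end of the paper.
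We do not know whether $\rmin=\Delta+2$ ever occurs.

We close this introduction by comparing our approach with earlier ones.
The papers~\cite{BalaR26,DevendraDD24,Ohno10} exhibit specific frames and verify~\eqref{eq.criterion} for them.
This is hard to do in general, since $r^2$ can equal $m^2+n^2-1$ and the marginals must be matched exactly.
We instead let $L$ vary independently of $\overline K$.
This permits negative weights, with which any marginals are easy to match, and analytic continuation then returns us to genuine frames.
The price is that our extreme points are not explicit.
Two ingredients of this continuation are borrowed from the theory of quiver representations: the linear fibration of a complex moment map over the bricks~\cite{CrawleyBoevey01}, and a local form of the scaling argument in~\cite{King94}.
As for Theorem~\ref{thm.least}, a sliding-window rule similar to our chop appears in~\cite{BeaumontETR13}, for an allocation problem with degree constraints on one side only.

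\section{Characterizing all extreme ranks: Proving Theorem~\ref{thm.ranks}}

Let $\calT$ be the space of pairs $(U,V)\in\bbC^{m\times m}\times\bbC^{n\times n}$ with $\Tr U=\Tr V$, and let $\calT_h$ be its real subspace of Hermitian pairs.
Under the nondegenerate pairing $\langle(U,V),(X,Y)\rangle:=\Tr(XU)-\Tr(YV^T)$, the space $\calT$ is the annihilator of the \textit{scalar pairs} $(\lambda I,\lambda I)$.
From~\eqref{eq.Phi},
\begin{equation}
\label{eq.pairing}
\langle\Phi_{K,L}(I),(X,Y)\rangle
=\sum_i\Tr\bigl((XK_i-K_iY)L_i^T\bigr)
=\sum_i\Tr\bigl(K_i(X^TL_i-L_iY^T)^T\bigr).
\end{equation}
For Hermitian $X$ and $Y$, the derivative of $\mu$ at $K$ thus satisfies
\begin{equation}
\label{eq.derivative}
\langle d\mu_K(D),(X,Y)\rangle=2\operatorname{Re}\sum_i\Tr\bigl((XK_i-K_iY)D_i^*\bigr).
\end{equation}

\begin{definition}
A pair $(X,Y)$ \textit{intertwines} $K$ if $XK_i=K_iY$ for all $i$.
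We call $K$ a \textit{brick} if every intertwining pair is scalar, and \textit{irreducible} if every Hermitian intertwining pair is scalar.
A \textit{model of length $r$} is a pair of $r$-tuples $(K,L)$ such that $K$ is a brick, $\Phi_{K,L}(I)=(A,B)$, and $\Phi_{K,L}$ is injective.
\end{definition}

By~\eqref{eq.pairing}, $K$ is a brick exactly when the linear map $L\mapsto\Phi_{K,L}(I)$ is onto $\calT$.
By~\eqref{eq.derivative}, the range of $d\mu_K$ is the annihilator in $\calT_h$ of the Hermitian pairs that intertwine $K$.
In particular, $K$ is irreducible exactly when $d\mu_K$ is onto $\calT_h$.
Both properties are open.

The proof has three parts.
Appending one matrix to a frame lets us make it irreducible; an irreducible frame and a model together yield an extreme point; and models exist.

\begin{lemma}
\label{lem.completion}
If $r\geq3$ and there is an $(A,B)$-frame of length $r-1$, then there is an irreducible $(A,B)$-frame of length $r$.
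\end{lemma}

\begin{proof}
Let $K$ be the given frame.
Let $\calA$ be the unital $*$-algebra of pairs $(X,Y)$ such that both $(X,Y)$ and $(X^*,Y^*)$ intertwine $K$.
We first look for an $m\times n$ matrix $E$ such that
\begin{enumerate}
\item[(a)] $\Tr((XE-EY)E^*)=0$ for all $(X,Y)\in\calA$;
\item[(b)] the only $(X,Y)\in\calA$ with $XE=EY$ are scalar.
\end{enumerate}
Identify $\calA$ with a block diagonal algebra $\bigoplus_t\bbC^{d_t\times d_t}\subseteq\bbC^{d\times d}$, where $d=\sum_td_t$, and write $x$ for the matrix corresponding to $(X,Y)$.
Since $A$ and $B$ are invertible, $X=0$ if and only if $Y=0$.
The representations $x\mapsto X$ and $x\mapsto Y$ are therefore faithful.
Hence there are isometries $G:\bbC^d\to\bbC^m$ and $H_1:\bbC^d\to\bbC^n$ with $XG=Gx$ and $YH_1=H_1x$ for all $x$.
Suppose that $\{H_\nu\}$ are isometries of the latter kind with orthogonal ranges, that $\{N_\nu\}$ are $d\times d$ unitaries, and that $E=\sum_\nu GN_\nu H_\nu^*$.
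Then
\[
XE-EY=\sum_\nu G(xN_\nu-N_\nu x)H_\nu^*,
\qquad
\Tr\bigl((XE-EY)E^*\bigr)=\sum_\nu\Tr(x-N_\nu xN_\nu^*)=0.
\]
So (a) holds, and (b) holds provided that only scalars in $\calA$ commute with every $N_\nu$.

If $\calA$ has two or more blocks, let $P$ be the projection onto one of them.
Each entry of $P$ in a variable orthonormal basis is a nonzero real-analytic function on the unitary group, so there is a basis in which $P$ has no zero entries.
Use a single unitary $N_1$ that is diagonal in this basis and has distinct eigenvalues.
Any $x\in\calA$ commuting with $N_1$ is diagonal in this basis and commutes with $P$, and so is scalar.

If $\calA=\bbC^{d\times d}$, then $d$ divides both $m$ and $n$.
Choose unitaries $N_1$ and $N_2$ that generate $\bbC^{d\times d}$.
When $n\geq2d$, a second isometry $H_2$ is available, and (b) holds.
When $m=n=d$, the matrices $A$ and $B$ commute with every $X$ and every $Y$ respectively, so both equal $\frac1dI$.
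In that case $(3d)^{-1/2}(I,N_1,N_2,0,\dotsc,0)$ proves the lemma directly.

We may thus assume that $E$ satisfies (a) and (b).
Since $\mu$ is quadratic, for any $\tau>0$, any $(r-1)$-tuple $D'$ and any matrix $E'$ we have
\[
\mu(K+\tau D',\sqrt\tau E')=(A,B)+\tau\,\Psi(\tau,D',E'),
\qquad
\Psi(\tau,D',E'):=d\mu_K(D')+\tau\mu(D')+\mu(E').
\]
By (a) and~\eqref{eq.pairing}, $\mu(E)$ lies in the range of $d\mu_K$, so $\Psi(0,D,E)=0$ for some $D$.
By (b), the $r$-tuple $(K,E)$ is irreducible, so the derivative of $\Psi$ with respect to $(D',E')$ at $(0,D,E)$ is onto $\calT_h$.
The implicit function theorem gives zeros $(\tau,D_\tau,E_\tau)$ of $\Psi$ that tend to $(0,D,E)$ as $\tau\to0$.
For small $\tau>0$ the tuple $(K+\tau D_\tau,E_\tau)$ is irreducible, and hence so is the $(A,B)$-frame $(K+\tau D_\tau,\sqrt\tau E_\tau)$.
\end{proof}

\begin{lemma}
\label{lem.transfer}
If there are an irreducible $(A,B)$-frame of length $r$ and a model of length $r$, then $\calS(A,B)$ has an extreme point of rank $r$.
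\end{lemma}

\begin{proof}
The $r$-tuples that are not bricks form a complex algebraic set, which is proper because a model exists.
So the bricks form a dense, open and connected set.
Let
\[
\calZ:=\{(K,L): K\text{ is a brick},\ \Phi_{K,L}(I)=(A,B)\}.
\]
Over each brick, $L$ ranges over the solutions of a surjective linear system.
Thus $\calZ$ is an affine bundle over the bricks, and so is a connected complex manifold of dimension $\ell:=2rmn-(m^2+n^2-1)$.

We claim that some $(A,B)$-frame of length $r$ is a brick.
Let $K$ be the given irreducible frame.
On Hermitian pairs, the derivative at zero of $(X,Y)\mapsto\mu((I+X)K(I-Y))$ is $(X,Y)\mapsto d\mu_K(XK-KY)$.
By~\eqref{eq.derivative}, pairing this value with $(X,Y)$ gives $2\sum_i\|XK_i-K_iY\|^2$, in the Frobenius norm.
So only scalar pairs annihilate the range of this derivative, meaning it is onto $\calT_h$.
By the implicit function theorem, every $K'$ near $K$ admits small $X$ and $Y$ for which $(I+X)K'(I-Y)$ is an $(A,B)$-frame.
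Multiplication by invertible matrices preserves bricks, so taking $K'$ to be a brick proves the claim.

Near this brick, the $(A,B)$-frames form a real-analytic manifold of real dimension $\ell$, which $K\mapsto(K,\overline K)$ embeds in $\calZ$.
Its tangent vectors have the form $(D,\overline D)$, so its tangent spaces contain no complex line.
Complexifying a real-analytic parametrization therefore gives a holomorphic chart of $\calZ$ in which an open subset of $\bbR^\ell$ consists of such pairs $(K,\overline K)$.
If $\Phi_{K,\overline K}$ were noninjective for all of them, then every $r^2\times r^2$ minor of $\Phi_{K,L}$ would vanish on an open subset of $\calZ$, and hence on all of $\calZ$.
This is impossible, since $\calZ$ contains a model.
Now apply~\eqref{eq.criterion}.
\end{proof}

It remains to build models.
We write $e_i$ and $f_j$ for the standard basis vectors of $\bbC^m$ and $\bbC^n$, and relabel them, along with $\alpha_i$ and $\beta_j$, as convenient.
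For $r\leq n$, weighted shifts suffice.

\begin{lemma}
\label{lem.short}
If $3\leq r\leq n\leq(r-1)m$, then there is a model of length $r$.
\end{lemma}

\begin{proof}
The hypotheses force $m\geq2$.
Label the rows $0,\dotsc,m-1$ and the columns $0,\dotsc,n-1$.
Since $\lceil n/m\rceil\leq r-1$, there is an $r$-element set $S\subseteq\{0,\dotsc,n-1\}$ that contains $1$ and all multiples of $m$ in that range, and that also contains $2$ if $m=n$.
In particular, $S$ contains some $s_*$ with $2\leq s_*\leq m$.
For $s\in S$, let
\[
K_s:=\sum_ke_kf_{k+s}^T,\qquad L_s:=\sum_kc_{s,k}e_kf_{k+s}^T,
\]
summing over those $0\leq k<m$ with $k+s<n$.
Regard $c_{s,k}\in\bbR$ as the weight of an edge joining row $k$ to column $k+s$.
Every column lies on an edge.
The equation $\Phi_{K,L}(I)=(A,B)$ says that the weights at row $i$ sum to $\alpha_i$ and those at column $j$ sum to $\beta_j$.

We solve this equation with $c_{s,0}\neq0$ for all $s$.
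Rows $1,\dotsc,m-1$ and their neighbors form a connected graph, since rows $k$ and $k+1$ share column $k+1$.
This graph contains columns $1$ and $s_*$.
Any column $j$ outside it is joined only to row $0$, and we give that edge the weight $\beta_j$.
At least two other edges meet row $0$, so we can give these edges nonzero weights that bring the total at row $0$ to $\alpha_0$.
The remaining row demands and column demands have equal totals.
They can be met with real weights on a spanning tree of the connected graph, by removing one leaf at a time.

The second component of $\Phi_{K,L}(M)$ is $\sum_{s,t,k}M(s,t)c_{t,k}f_{k+s}f_{k+t}^T$.
If $M(s,t)\neq0$ with $s$ as small as possible, then its $(s,t)$ entry is $M(s,t)c_{t,0}\neq0$.
So $\Phi_{K,L}$ is injective.

Suppose $n>m$, and let $(X,Y)$ intertwine $K$.
Computing row $k+1$ of $Y$ from $K_0$ and from $K_1$ gives $(X(k+1,\cdot),0)=(0,X(k,\cdot))$ for $k=0,\dotsc,m-2$, which forces $X=\lambda I$.
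Then $K_s(Y-\lambda I)=0$ for all $s$.
Since every column lies on an edge, $Y=\lambda I$.
So $K$ is a brick.

If $m=n$, replace $K_1$ by the weighted cyclic shift $C:=K_1+\varepsilon e_{n-1}f_0^T$ for a small $\varepsilon\neq0$.
Injectivity persists, and $\Phi_{K,L}(I)$ is unchanged because row $n-1$ and column $0$ of $L_1$ vanish.
Since $K_0=I$, an intertwining pair has $X=Y$.
This matrix commutes with $C$ and with $I-C^{-2}K_2=\diag(1,1,0,\dotsc,0)$.
As $n\geq3$, the conjugates of this projection by powers of $C$ generate all diagonal matrices.
So $X$ is diagonal and commutes with $C$, and is thus scalar.
\end{proof}

For $r>n$, neither component of~\eqref{eq.Phi} can be injective by itself.
We will arrange for the first component to read off an $m\times m$ corner of $M$, and for the second to read off the opposite $n\times n$ corner.
These two squares overlap, and they miss two rectangles.
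Parthasarathy's inequality says precisely that the overlap has more entries than the two rectangles combined.
A perturbation will record the missed entries in the overlap, using the following lemma.
In it, coordinates are labeled $0,\dotsc,w$ and $g(t):=(1,t,\dotsc,t^w)^T$.

\begin{lemma}
\label{lem.packing}
Let $\calP$ and $\calQ$ be disjoint sets of sizes $1\leq p\leq q$, and let $w$ be a positive integer with $2pq\leq w^2+2w$.
Then there are scalars $t_i$ and vectors $x_{ij},y_{ij}\in\bbC^{w+1}$ with $x_{ij}(0)=y_{ij}(0)=0$ such that the matrices
\[
Z_{ij}:=x_{ij}\,g(t_j)^T+g(t_i)\,y_{ij}^T,\qquad(i,j)\in(\calP\times\calQ)\cup(\calQ\times\calP),
\]
are linearly independent.
If $w=1$, we may take every $t_i$ to be zero.
\end{lemma}

\begin{proof}
Let $1\leq k\leq w$.
Taking $x_{ij}$ to be the $k$th basis vector and $y_{ij}=0$ makes $Z_{ij}$ equal to $g(t_j)^T$ in row $k$ and zero elsewhere.
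We call this placing $(i,j)$ in row $k$ with label $j$.
Likewise, we may place $(i,j)$ in column $k$ with label $i$.
We say that a row or column holding $h$ pairs \textit{occupies} its first $h$ cells.
We seek a placement in which each row or column holds at most $w+1$ pairs, all with distinct labels, and in which no cell is occupied twice.

Suppose $q\leq w$.
Place $\min\{w,2pq\}$ pairs in distinct columns, where they occupy only cells of row $0$.
At most $w(w+1)$ pairs remain.
Sort them by their second index and deal them cyclically to rows $1,\dotsc,w$.
Each label occurs at most $q\leq w$ times, consecutively, so no row receives it twice.

Suppose $q>w$.
Reserve the cells $(k,0),\dotsc,(k,k-1)$ for row $k$, and their transposes for column $k$.
Reserve $(k,k)$ for the row if $k$ is odd and for the column if $k$ is even.
The rows then have at least $\lfloor(w^2+2w)/2\rfloor\geq pq$ cells in total, as do the columns.
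List the row cells row by row, from left to right, and label the first $pq$ of them cyclically by $\calQ$.
Each $j\in\calQ$ labels $p$ cells, and we place the $p$ pairs $(i,j)\in\calP\times\{j\}$ in the corresponding rows.
A row has at most $w+1\leq q$ cells, so its labels are distinct.
Place $\calQ\times\calP$ in the columns in the same way.

Now fix distinct numbers $\sigma_i$ and let $t_i=\delta\sigma_i$.
As $\delta\to0$, the span of any $h\leq w+1$ of the vectors $g(t_i)$ converges to the span of the first $h$ basis vectors, since their divided differences of order $\nu$ converge to $g^{(\nu)}(0)/\nu!$.
So the span of the $Z_{ij}$ placed in a given row or column converges to the space of matrices supported on the cells it occupies.
These limits are independent, and hence the $Z_{ij}$ are independent for small $\delta\neq0$.
If $w=1$, then $p=q=1$ and no row or column holds two pairs, so $\delta=0$ also works.
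\end{proof}

\begin{lemma}
\label{lem.long}
If $n<r\leq\rmax$, then there is a model of length $r$.
\end{lemma}

\begin{proof}
Let $p:=r-n$, $q:=r-m$ and $w:=m+n-r-1$.
Then $1\leq p\leq q$ and $w\geq0$.
Since $r^2-m^2-n^2=2pq-(w+1)^2$, we have $2pq\leq w^2+2w$.
In particular, $w\geq1$ and $m=1+w+p\geq3$.
Take disjoint sets $\{0\}$, $\calW=\{1,\dotsc,w\}$, $\calP$ and $\calQ$, the last two of sizes $p$ and $q$.
Index our tuples by their union, the rows by $\{0\}\cup\calW\cup\calP$, and the columns by $\{0\}\cup\calW\cup\calQ$.
Let $\alpha_0$ and $\beta_0$ be the least eigenvalues of $A$ and $B$, so that $\kappa:=\alpha_0+\beta_0-1$ is negative.
We set $e_i:=0$ for $i\in\calQ$ and $f_i:=0$ for $i\in\calP$, and drop any terms containing these vectors.

\smallskip
\noindent\textit{Step 1: a base point.}
Define
\[
K_0:=e_0f_0^T,\quad L_0:=\kappa e_0f_0^T,\qquad
K_i:=e_if_0^T+e_0f_i^T,\quad L_i:=\alpha_ie_if_0^T+\beta_ie_0f_i^T\quad(i\neq0).
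\]
Write $\Phi_0:=\Phi_{K,L}$.
Let $\alpha_0'=\beta_0':=\kappa$, and let $\alpha_l':=\alpha_l$ and $\beta_l':=\beta_l$ for $l\neq0$.
Multiplying out, $(U,V)=\Phi_0(M)$ has entries $U(k,l)=\alpha_l'M(k,l)$ and $V(k,l)=\beta_l'M(k,l)$ for $(k,l)\neq(0,0)$, while
\[
U(0,0)=\kappa M(0,0)+\sum_{j\in\calW\cup\calQ}\beta_jM(j,j),\qquad
V(0,0)=\kappa M(0,0)+\sum_{j\in\calW\cup\calP}\alpha_jM(j,j).
\]
So $\Phi_0(I)=(A,B)$, and the kernel $\calN$ of $\Phi_0$ consists of the matrices supported on $(\calP\times\calQ)\cup(\calQ\times\calP)$.
Also $\Lambda\Phi_0=0$, where $\Lambda(U,V)$ is the $(w+1)\times(w+1)$ matrix whose $(0,0)$ entry is zero and whose other entries are
\[
\Lambda(U,V)(k,l):=U(k,l)/\alpha_l'-V(k,l)/\beta_l'.
\]

\smallskip
\noindent\textit{Step 2: smoothness and nearby bricks.}
Let $K^\eta$ be obtained from $K$ by adding $\eta\sum_{i\in\calW}e_if_i^T$ to $K_0$.
We still have $\Phi_{K^\eta,L}(I)=(A,B)$.
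Let $(X,Y)$ intertwine $K^\eta$.
Any index in $\calQ$ gives $Xe_0=\lambda e_0$, and any index in $\calP$ gives $f_0^TY=\lambda'f_0^T$, for some scalars $\lambda$ and $\lambda'$.
For $i\neq0$ we then get $(X-\lambda'I)e_if_0^T=e_0f_i^T(Y-\lambda I)$.
Both sides must equal $\gamma_ie_0f_0^T$ for a scalar $\gamma_i$, which is zero unless $i\in\calW$.
The equation for $i=0$ now reads
\[
(\lambda-\lambda')e_0f_0^T+\eta\sum_{i\in\calW}\bigl[(\lambda'-\lambda)e_if_i^T+\gamma_i(e_0f_i^T-e_if_0^T)\bigr]=0.
\]
Hence $\lambda=\lambda'$ and
\begin{equation}
\label{eq.intertwiners}
X=\lambda I+\sum_{i\in\calW}\gamma_ie_0e_i^T,\qquad Y=\lambda I+\sum_{i\in\calW}\gamma_if_if_0^T,\qquad\eta\gamma_i=0\quad(i\in\calW).
\end{equation}
In particular, $K^\eta$ is a brick whenever $\eta\neq0$.

Next, let $(X,Y)$ annihilate the range of the derivative of $(K',L')\mapsto\Phi_{K',L'}(I)$ at $(K,L)$.
By~\eqref{eq.pairing}, $(X,Y)$ intertwines $K$ and $(X^T,Y^T)$ intertwines $L$.
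The equation for $L_0$ makes $X^Te_0$ a multiple of $e_0$, so every $\gamma_i$ in~\eqref{eq.intertwiners} vanishes.
The derivative is therefore onto $\calT$.
Thus $(K,L)$ has a neighborhood $\Omega$ in the solution set of $\Phi_{K',L'}(I)=(A,B)$ which is a connected complex manifold.

\smallskip
\noindent\textit{Step 3: a tangent direction.}
Take $t_i$, $x_{ij}$ and $y_{ij}$ from Lemma~\ref{lem.packing}.
We define tuples $E$ and $F$ entry by entry, with all unmentioned entries being zero.
For $k\in\calW$ and $(i,j)\in\calP\times\calQ$, let
\[
E_i(k,j):=\tfrac{\kappa}{\beta_j}x_{ij}(k),\quad
F_j(k,j):=\tfrac{\alpha_k\beta_j}{\kappa}t_j^k,\quad
E_i(i,k):=t_i^k,\quad
F_j(i,k):=-\beta_ky_{ij}(k).
\]
For $k\in\calW$ and $(i,j)\in\calQ\times\calP$, let
\[
E_i(j,k):=-\tfrac{\kappa}{\alpha_j}x_{ij}(k),\quad
F_j(j,k):=\tfrac{\alpha_j\beta_k}{\kappa}t_j^k,\quad
E_i(k,i):=t_i^k,\quad
F_j(k,i):=\alpha_ky_{ij}(k).
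\]
A few entries of $E_i$ and $F_i$ for $i\in\calW$ are chosen below.
All of these matrices vanish on row $0$ and column $0$, so
\begin{equation}
\label{eq.first order}
E_iL_j^T=\beta_j(E_if_j)e_0^T,\quad
E_i^TL_j=\alpha_j(E_i^Te_j)f_0^T,\quad
K_iF_j^T=e_0(F_jf_i)^T,\quad
K_i^TF_j=f_0(F_j^Te_i)^T.
\end{equation}
Let $\Phi_1:=\Phi_{E,L}+\Phi_{K,F}$.
By~\eqref{eq.first order}, both components of any $\Phi_1(M)$ are supported on row $0$ and column $0$.
Moreover, $\Phi_1(I)=0$ provided that the four vectors
\[
\sum_i\beta_iE_if_i,\qquad\sum_i\alpha_iE_i^Te_i,\qquad\sum_iF_if_i,\qquad\sum_iF_i^Te_i
\]
vanish.
The terms with $i\in\calP\cup\calQ$ are supported on $\calW$.
If $w=1$, they vanish because every $t_i$ is zero.
If $w\geq2$, let $k'$ denote the cyclic successor of $k$ in $\calW$.
The four entries $E_{k'}(k,k')$, $E_{k'}(k',k)$, $F_{k'}(k,k')$ and $F_{k'}(k',k)$ affect only the $k$th coordinate of the first, second, third and fourth vector, respectively.
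We choose them so that these coordinates vanish.
Thus $\Phi_1(I)=0$, meaning $(E,F)$ is tangent to $\Omega$ at $(K,L)$.

For $M\in\calN$, let $Z(M):=\sum_{i,j}M(i,j)Z_{ij}$.
By Lemma~\ref{lem.packing}, $Z$ is injective on $\calN$.
We claim that
\begin{equation}
\label{eq.Z}
Z(M)=\Lambda\Phi_1(M)\ \text{ on row $0$ and column $0$},\qquad
Z(M)=\Lambda\Phi_{E,F}(M)\ \text{ on }\calW\times\calW.
\end{equation}
It suffices to let $M$ be the matrix unit at $(i,j)$.
Let $k,l\in\calW$.
By~\eqref{eq.first order}, the $(k,0)$ and $(0,l)$ entries of $\Lambda\Phi_1(M)$ are $x_{ij}(k)$ and $y_{ij}(l)$, as required.
The $(k,l)$ entry of $\Lambda\Phi_{E,F}(M)$ is
\[
\frac{E_i(k,j)F_j(l,j)}{\alpha_l}-\frac{E_i(i,k)F_j(i,l)}{\beta_l}\quad\text{if }i\in\calP,
\qquad
\frac{E_i(k,i)F_j(l,i)}{\alpha_l}-\frac{E_i(j,k)F_j(j,l)}{\beta_l}\quad\text{if }i\in\calQ.
\]
In both cases it equals $x_{ij}(k)t_j^l+t_i^ky_{ij}(l)$, which proves~\eqref{eq.Z}.

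\smallskip
\noindent\textit{Step 4: injectivity.}
Choose a holomorphic curve $(K,L)+\varepsilon(E,F)+\varepsilon^2(E',F')+O(\varepsilon^3)$ in $\Omega$.
Along it, the map~\eqref{eq.Phi} is
\[
\Phi^\varepsilon=\Phi_0+\varepsilon\Phi_1+\varepsilon^2\bigl(\Phi_{E,F}+\Phi_{E',L}+\Phi_{K,F'}\bigr)+O(\varepsilon^3).
\]
Suppose that for arbitrarily small $\varepsilon\neq0$ there is some $M$ with $\|M\|=1$ and $\Phi^\varepsilon(M)=0$.
Then $\Phi_0(M)=O(\varepsilon)$, so $M=M_0+O(\varepsilon)$, where $M_0$ is the orthogonal projection of $M$ onto $\calN$.
Now apply $\Lambda$, which annihilates the range of $\Phi_0$.

On row $0$ and column $0$, dividing by $\varepsilon$ gives $\Lambda\Phi_1(M_0)=O(\varepsilon)$.
On $\calW\times\calW$, the term $\Phi_1(M)$ contributes nothing.
Neither do $\Phi_{E',L}(M_0)$ and $\Phi_{K,F'}(M_0)$, because for $i\in\calP\cup\calQ$ the matrices $K_i$ and $L_i$ vanish on all rows and columns indexed by $\calW$.
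Dividing by $\varepsilon^2$ thus gives $\Lambda\Phi_{E,F}(M_0)=O(\varepsilon)$ there.
By~\eqref{eq.Z}, $Z(M_0)=O(\varepsilon)$.
Since $Z$ is injective, $M_0=O(\varepsilon)$, contradicting $\|M\|=1$.
So $\Phi^\varepsilon$ is injective for all small $\varepsilon\neq0$.

We have found a point of $\Omega$ whose first tuple is a brick, and a point of $\Omega$ at which~\eqref{eq.Phi} is injective.
Each property is witnessed by a nonzero minor, which is a holomorphic function on the connected manifold $\Omega$.
The product of these two minors is not identically zero, and any point where it is nonzero is a model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ranks}]
We saw in the introduction that $\rmin\leq r\leq\rmax$ is necessary.
A member of $\calS(A,B)$ of rank $\rmin$ is a convex combination of extreme points of no larger rank, so $r=\rmin$ occurs.

Suppose $\rmin<r\leq\rmax$ and $r\geq3$.
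Padding a shortest frame with zero matrices gives an $(A,B)$-frame of length $r-1$.
Comparing ranks in $B=\sum_iK_i^*K_i$ gives $n\leq(r-1)m$.
Lemma~\ref{lem.completion} supplies an irreducible frame of length $r$, and Lemma~\ref{lem.short} or Lemma~\ref{lem.long} supplies a model.
By Lemma~\ref{lem.transfer}, $r$ occurs.

The remaining case is $\rmin=1$ and $r=2\leq\rmax$.
Here $m=n\geq2$ and the marginals have the same spectrum, so we may take $A=B$.
If $A$ is not scalar, relabel so that $\alpha_1\neq\alpha_2$, fix $0<\sigma<\min\{\alpha_1,\alpha_2\}$, and let
\[
K_1:=\diag\bigl(\sqrt{\alpha_1-\sigma},\sqrt{\alpha_2-\sigma},\sqrt{\alpha_3},\dotsc,\sqrt{\alpha_n}\bigr),\qquad
K_2:=\sqrt\sigma\,(e_1f_2^T+e_2f_1^T).
\]
This is an $(A,B)$-frame.
The leading $2\times2$ blocks of the four matrices $K_iK_j^*$ are independent, so $r=2$ occurs.

Finally, let $A=B=\frac1nI$; the diagonal frames used here go back to~\cite{LandauS93}.
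Given a frame $(K_1,K_2)$, we may multiply on both sides by unitaries so that $K_1\geq0$.
Then $K_2K_2^*=\frac1nI-K_1^2=K_2^*K_2$, so $K_2$ is normal and commutes with $K_1$.
We may thus assume that $K_i=n^{-1/2}\diag(\varphi_1(i),\dotsc,\varphi_n(i))$ for unit vectors $\varphi_k\in\bbC^2$.
Conversely, any such vectors give a frame.
The two components of $\Phi_{K,\overline K}$ now coincide, and this map is injective exactly when the matrices $\varphi_k\varphi_k^*$ span $\bbC^{2\times2}$.
This can be arranged if and only if $n\geq4$.
\end{proof}

\section{Locating the least rank: Proving Theorem~\ref{thm.least}}

We now order the eigenvalues as in Theorem~\ref{thm.least}.
Consider lattice paths that start at $(0,0)$ and take unit steps to the right or upward.
Let a horizontal step into $(k,l)$ have weight $\alpha_{k+sl}$, and let a vertical step into $(k,l)$ have weight $\beta_{l+sk}$.
Then $\Gamma_s(k,l)$ is the greatest weight of a path ending at $(k,l)$.
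It is nondecreasing in $k$ and $l$, and nonincreasing in $s$.
The lower bound on $\rmin$ is a dimension count.

\begin{lemma}
\label{lem.necessity}
If there is an $(A,B)$-frame $K$ of length $s$, then $\Gamma_s(m,n)\leq1$.
\end{lemma}

\begin{proof}
Follow any path to $(m,n)$, choosing a unit vector at each step of positive weight.
At a horizontal step into $(k,l)$, choose $u\in\operatorname{span}\{e_1,\dotsc,e_{k+sl}\}$ orthogonal to every earlier $u$, and to $K_iv$ for every $i$ and every earlier $v$.
This imposes at most $k-1+sl$ linear conditions, so $u$ exists, and $u^*Au\geq\alpha_{k+sl}$.
At a vertical step, similarly choose $v\in\operatorname{span}\{f_1,\dotsc,f_{l+sk}\}$ orthogonal to every earlier $v$ and every earlier $K_i^*u$.
Let $P$ and $Q$ project onto the spans of the $u$'s and of the $v$'s.
Then $PK_iQ=0$ for all $i$, so the weight of the path is at most
\begin{equation}
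\label{eq.projections}
\Tr(PA)+\Tr(QB)=\sum_i\bigl(\|PK_i(I-Q)\|^2+\|K_iQ\|^2\bigr)\leq\sum_i\|K_i\|^2=1.
\end{equation}
Maximizing over all paths gives the result.
\end{proof}

For the upper bound, fix $s$ with $\Gamma_s(m,n)\leq1$.
Starting from zero, we fill in a nonnegative $m\times n$ matrix whose row sums are to be $\alpha_i$ and whose column sums are to be $\beta_j$.
We call rows and columns \textit{lines}, and process them in nondecreasing order of their target sums.
Ties are broken so that the unprocessed lines are always rows $1,\dotsc,p$ and columns $1,\dotsc,q$, for some $p$ and $q$.
Unprocessed lines stay zero.

The \textit{remainder} of a processed line is its target sum minus its current sum.
Let $x_1\geq x_2\geq\dotsb$ and $y_1\geq y_2\geq\dotsb$ list the remainders of the processed rows and of the processed columns, extended by zeros.
For any integer $h$, write $x_{>h}:=\sum_{i>h}x_i$, which is the full sum when $h\leq0$, and define $y_{>h}$ likewise.
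The mass not yet placed is
\[
R:=\sum_{i=1}^p\alpha_i+x_{>0}=\sum_{j=1}^q\beta_j+y_{>0}.
\]

Row $p$ is processed by one of the following two chops; columns are processed symmetrically.
To \textit{take} an amount from a remainder means to enter that amount in row $p$ of the corresponding column.
\begin{enumerate}
\item[(i)]
If $y_1+\dotsb+y_s\leq\alpha_p$, take all of $y_1,\dotsc,y_s$.
\item[(ii)]
Otherwise, let $c$ be the largest index with $y_c+\dotsb+y_{c+s-1}>\alpha_p$.
Take all of $y_{c+1},\dotsc,y_{c+s}$, and take $\theta:=\alpha_p-(y_{c+1}+\dotsb+y_{c+s})$ from $y_c$.
\end{enumerate}
In case (ii) we have $\theta\geq0$ and $y_c-\theta>y_{c+s}$.
So the new list $y'$ is $y_1,\dotsc,y_{c-1},y_c-\theta,y_{c+s+1},\dotsc$, which is still nonnegative and nonincreasing.
This list plays the role of the chopped spectrum of~\cite{FickusMP14}.

To state the inequalities that chopping preserves, call a pair $(I,J)$ of sets of positive integers \textit{admissible} if it can be built from $(\emptyset,\emptyset)$ by moves of two kinds:
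adjoining to $I$ a new largest element $i\geq|I|+1+s|J|$, or adjoining to $J$ a new largest element $j\geq|J|+1+s|I|$.

\begin{lemma}
\label{lem.chop}
At every stage, every admissible pair with $I\subseteq\{1,\dotsc,p\}$, $J\subseteq\{1,\dotsc,q\}$, $|I|=k$ and $|J|=l$ satisfies
\begin{equation}
\label{eq.invariant}
\sum_{i\in I}\alpha_i+\sum_{j\in J}\beta_j+x_{>k+sl-p}+y_{>l+sk-q}\leq R.
\end{equation}
Consequently, the final matrix has the required row and column sums.
\end{lemma}

\begin{proof}
Initially $x=y=0$ and $R=1$.
The moves that build $(I,J)$ trace a path to $(k,l)$ whose weight is at least the left side of~\eqref{eq.invariant}.
So~\eqref{eq.invariant} follows from $\Gamma_s(k,l)\leq\Gamma_s(m,n)\leq1$.

Now suppose~\eqref{eq.invariant} holds and, without loss of generality, that row $p$ is processed next.
Let $\omega$ be the total amount taken.
Then $R$ becomes $R-\omega$, and the new list $x'$ is $x$ with $\alpha_p-\omega$ inserted.
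Fix an admissible pair with $I\subseteq\{1,\dotsc,p-1\}$ and $J\subseteq\{1,\dotsc,q\}$.
Let $g:=k+sl-(p-1)$ and $h:=l+sk-q$.
We must show that
\begin{equation}
\label{eq.goal}
\sum_{i\in I}\alpha_i+\sum_{j\in J}\beta_j+x'_{>g}+y'_{>h}+\omega\leq R.
\end{equation}
At least one of $g$ and $h$ is nonpositive.
This is clear for the empty pair, and otherwise it follows from the last move used to build $(I,J)$.

If $g\geq1$, then $h\leq0$ and so $y'_{>h}+\omega=y_{>h}$.
Also $x'_{>g}\leq x_{>g-1}$, since only one term was inserted.
Thus~\eqref{eq.goal} follows from~\eqref{eq.invariant} for $(I,J)$.
The same holds if chop (ii) was used and $h<c$, since then $y'_{>h}+\omega=y_{>h}$ and $x'=x$.

In all other cases $g\leq0$, and either chop (i) was used or $h\geq c$.
Either way, $y'_{>h}\leq y_{>h+s}$.
Moreover, $x'_{>g}+\omega=x_{>g}+\alpha_p$.
The inequality $g\leq0$ says that $p\geq k+1+sl$, so $(I\cup\{p\},J)$ is admissible.
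For that pair,~\eqref{eq.invariant} reads
\[
\sum_{i\in I}\alpha_i+\alpha_p+\sum_{j\in J}\beta_j+x_{>g}+y_{>h+s}\leq R,
\]
which implies~\eqref{eq.goal}.

At the end, $p=q=0$ and $R=x_{>0}=y_{>0}$.
The empty pair then gives $2R\leq R$, so every remainder is zero.
\end{proof}

A single line may play the part of $y_c$ in many chops, and so collect many nonzero entries.
An exchange that leaves all remainders unchanged prevents this.

\begin{lemma}
\label{lem.sparse}
If $\Gamma_s(m,n)\leq1$, then there is a nonnegative matrix with row sums $\alpha_i$, column sums $\beta_j$, and at most $s+2$ nonzero entries in each line.
\end{lemma}

\begin{proof}
Call a processed line \textit{open} if its remainder is positive, and \textit{closed} otherwise.
We maintain that open lines have at most $s$ nonzero entries and that closed lines have at most $s+2$.
Consider the processing of row $p$.
Every open column that is taken in full becomes closed, with at most $s+1$ nonzero entries.
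Row $p$ receives at most $s$ nonzero entries under chop (i).
Under chop (ii), it receives at most $s+1$ and is closed.

The only possible violation thus arises in chop (ii), when $\theta>0$ and the column $j$ with remainder $y_c$ already has $s$ nonzero entries.
Column $j$ was processed before row $p$, so $\beta_j\leq\alpha_p$.
These $s$ entries therefore sum to
\[
\beta_j-y_c<\alpha_p-\theta=y_{c+1}+\dotsb+y_{c+s}\leq sy_{c+1}.
\]
So one of them, in position $(i,j)$ say, has a value $\varepsilon<y_{c+1}$.
Let $j'$ be the column whose remainder $y_{c+1}$ was just taken.
Subtract $\varepsilon$ from entries $(i,j)$ and $(p,j')$, and add it to entries $(p,j)$ and $(i,j')$.
No line sum changes, so Lemma~\ref{lem.chop} is unaffected.
Column $j$ again has $s$ nonzero entries, and the counts in rows $i$ and $p$ do not increase.
The newly closed column $j'$ has at most $s+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.least}]
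By Lemma~\ref{lem.necessity}, $\Delta$ exists and $\Delta\leq\rmin$.
Apply Lemma~\ref{lem.sparse} with $s=\Delta$.
K\H{o}nig's edge-coloring theorem states that the edges of a bipartite graph of maximum degree $D$ split into $D$ matchings.
So the resulting matrix is a sum of $\Delta+2$ nonnegative matrices, each having at most one nonzero entry per line.
Let $K_1,\dotsc,K_{\Delta+2}$ be their entrywise square roots.
Each $K_iK_i^*$ and $K_i^*K_i$ is diagonal, and these matrices sum to $A$ and $B$, respectively.
Thus $\rmin\leq\Delta+2$.
\end{proof}

We illustrate how the two theorems work together.

\begin{example}
Let $m=4$, $n=6$ and
\[
A=\tfrac1{20}\diag(6,6,4,4),\qquad B=\tfrac1{20}\diag(12,3,2,1,1,1).
\]
For $s=2$, the path through $(0,1)$, $(1,1)$, $(2,1)$ and $(2,2)$ has weight $\beta_1+\alpha_3+\alpha_4+\beta_6=\frac{21}{20}$.
Hence $\rmin\geq\Delta\geq3$.

Now chop with $s=3$, in units of $\frac1{20}$.
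Columns $6,\dotsc,2$ are processed first, giving $y=(3,2,1,1,1)$.
Row $4$ uses chop (ii) with $c=1$ and $\theta=0$, leaving $y=(3,1)$.
Row $3$ takes both of these remainders.
Rows $2$ and $1$ each keep a remainder of $6$, and column $1$ takes them.
The result is
\[
\frac1{20}\begin{bmatrix}6&0&0&0&0&0\\6&0&0&0&0&0\\0&3&0&0&0&1\\0&0&2&1&1&0\end{bmatrix}.
\]
It has at most three nonzero entries per line, so $\rmin=3$.
Since $\rmax=\lfloor\sqrt{51}\rfloor=7$, Theorem~\ref{thm.ranks} shows that the ranks of the extreme points of $\calS(A,B)$ are exactly $3$, $4$, $5$, $6$ and $7$.
\end{example}

Some error in Theorem~\ref{thm.least} is unavoidable.
Let $m=3$ and $n=5$, with $A=\frac13I$ and $B=\frac15I$.
For $s=2$, if the last step of positive weight on a path ends at $(k,l)$, then $k+2l\leq3$ or $l+2k\leq5$.
In either case the path weighs at most $\frac k3+\frac l5\leq1$, so $\Delta\leq2$.
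However, for any two $3\times5$ matrices, the equation $K_1^*u_1=K_2^*u_2$ has a nonzero solution $(u_1,u_2)$.
The images under $K_1^*$ and $K_2^*$ of a plane containing $u_1$ and $u_2$ then span at most three dimensions.
This gives projections $P$ and $Q$ of rank two with $PK_iQ=0$ for $i=1,2$.
Since $\frac23+\frac25>1$, it follows from~\eqref{eq.projections} that $\rmin\geq3$.

Finally, $\Delta$ is inexpensive to compute.
Given the ordered spectra, evaluating $\Gamma_s(m,n)$ for one value of $s$ takes $O(mn)$ operations.
This quantity is nonincreasing in $s$.
Also $\Gamma_n(m,n)\leq1$, since for $s=n$ a step in either direction gives zero weight to all later steps in the other.
Bisection on $\{1,\dotsc,n\}$ therefore finds $\Delta$ in $O(mn\log(n+1))$ operations.

\end{document}
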